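\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\cS{{\cal S}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\HH{{\mathbb H}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\s{{\bf s}}
\def\w{{\bf w}}
\def\1{{\bf 1}}
\def\bB{b_{\rm BMD}}
\def\id{{\rm id}}
\def\Leb{{\rm Leb}}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\ol{\overline}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}
\title{\bf Locality of Komatu-Loewner evolutions\\ with and without the domain Markov property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Fukushima proved that the stochastic Komatu-Loewner evolution ${\rm SKLE}_{\alpha,-\bB}$ with constant $\alpha>0$ is local exactly when $\alpha=\sqrt6$. We remove the restrictions on both coefficients, and also the assumption that there is a stochastic differential equation. Among all families of random Komatu-Loewner evolutions with continuous driving functions, ${\rm SKLE}_{\sqrt6,-\bB}$ is the only one that is local and has the domain Markov property. No regularity in the initial data and no scaling or translation invariance are assumed.

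We then drop the Markov property. If a local evolution is driven by a semimartingale, its quadratic variation is $6t$ and the absolutely continuous part of its drift is $-\bB$. The singular part need not vanish: adding a multiple of a certain local time to the driving function of ${\rm SLE}_6$ gives a one-parameter family of distinct local evolutions. Thus locality alone does not characterize ${\rm SLE}_6$, even in the upper half-plane.
\end{abstract}

\noindent
{\bf AMS 2020 Mathematics Subject Classification}: Primary 60J67; Secondary 30C20, 30C62, 60J55

\smallskip\noindent
{\bf Keywords and phrases}: Stochastic Komatu-Loewner evolution, locality, BMD domain constant, domain Markov property, interior variation, cut time, local time

{\small\tableofcontents}

\section{Introduction}

Schramm \cite{S} observed that conformal invariance and the domain Markov property force the driving function of a random Loewner chain in the upper half-plane $\HH$ to be $\sqrt\kappa B_t$, where $B$ is a Brownian motion. The resulting process is ${\rm SLE}_\kappa$. Lawler, Schramm and Werner \cite{LSW1,LSW2} discovered that one member of this family, ${\rm SLE}_6$, is {\it local}: its law is unaffected by a change of the domain until it reaches the part that was changed.

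In a multiply connected domain the moduli move with the hull, and Schramm's two axioms leave two functions of the moduli undetermined \cite{BF,CF}. In this paper we find out how much of this freedom survives locality, and whether the Markov property is needed at all.

We first recall the setting of Chen and Fukushima \cite{CF}; see also \cite{CFR,CFM}. Fix $N\ge0$. A {\it standard slit domain} is $D=\HH\setminus\bigcup_{j=1}^NC_j$, where the $C_j\subset\HH$ are disjoint, labeled, closed horizontal segments. The coordinates of their endpoints form a point $\s$ of an open set $\cS\subset\RR^{3N}$, and we write $D=D(\s)$. A {\it hull} is a bounded, relatively closed set $A\subset\HH$ such that $\HH\setminus A$ is simply connected. For a hull $A\subset D$ there is a unique conformal map $\Phi_A$ from $D\setminus A$ onto a standard slit domain with $\Phi_A(z)-z\to0$ at infinity. It is called the {\it canonical map}.

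A continuous real function $\xi(t)$ drives a {\it Komatu-Loewner evolution} $(F_t)_{t<\zeta}$. This is an increasing family of hulls in $D$ whose canonical maps $g^D_t:D\setminus F_t\to D(\s(t))$ satisfy
\begin{equation}\label{KL}
\partial_tg^D_t(z)=-2\pi\Psi_{\s(t)}(g^D_t(z),\xi(t)),\qquad g^D_0(z)=z.
\end{equation}
Here $\Psi_\s$ is the complex Poisson kernel of Brownian motion with darning (BMD) in $D(\s)$, and $\s(t)$ solves an ODE driven by $\xi$. Given locally Lipschitz functions $\alpha\ge0$ and $b$ on $\RR\times\cS$, the evolution driven by
\begin{equation}\label{SDE}
d\xi(t)=\alpha(\xi(t),\s(t))\,dB_t+b(\xi(t),\s(t))\,dt
\end{equation}
up to the explosion of $(\xi(t),\s(t))$ is denoted by ${\rm SKLE}_{\alpha,b}$. In \cite{CF} the coefficients are also translation invariant and homogeneous of degrees $0$ and $-1$. The {\it BMD domain constant} is
\[
\bB(\xi,\s)=2\pi\lim_{z\to\xi}\Big(\Psi_\s(z,\xi)+\frac1{\pi(z-\xi)}\Big).
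\]

Theorem 6.11 of \cite{CF} states that ${\rm SKLE}_{\alpha,-\bB}$ with a {\it constant} $\alpha>0$ is local if and only if $\alpha=\sqrt6$. Chen, Fukushima and Suzuki \cite{CFS} identified ${\rm SKLE}_{\sqrt6,-\bB}$ with a time change of ${\rm SLE}_6$. Murayama \cite{M} proved that chains can be transferred between arbitrary slit domains, and deduced the locality of ${\rm SKLE}_{\sqrt6,-\bB}$ in full generality. To our knowledge, the converse has been known only for constant $\alpha$ and $b=-\bB$.

We consider arbitrary families $\{\P_\w\}$ of laws of Komatu-Loewner evolutions, indexed by the initial value $\w=(\xi,\s)$, and prove the following for every $N\ge0$.

\begin{description}
\item[(I)] A local family with the domain Markov property is ${\rm SKLE}_{\sqrt6,-\bB}$ (Theorem \ref{T:markov}). In particular, ${\rm SKLE}_{\alpha,b}$ is local if and only if $\alpha\equiv\sqrt6$ and $b\equiv-\bB$ (Corollary \ref{C:main}).

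\item[(II)] If a local family is driven by a semimartingale, not necessarily Markov, then
\[
d\xi(t)=\sqrt6\,dB_t-\bB(\xi(t),\s(t))\,dt+d\Gamma_t,
\]
where $d\Gamma$ is singular with respect to $dt$ (Theorem \ref{T:semi}). So (I) remains true, without the Markov property, for equations \eqref{SDE} with arbitrary path-dependent coefficients.

\item[(III)] There is a one-parameter family of distinct local families, all driven by continuous semimartingales (Theorem \ref{T:ex}). Hence the Markov property cannot be dropped from (I), and $\Gamma$ cannot be dropped from (II).
\end{description}

The rest of this paper is organized as follows. Section \ref{S:2} contains the definitions and a perturbation estimate. In Section \ref{S:3} we show that every local family comes from a single law in $\HH$ that is invariant under all local conformal maps. This rests on an approximation lemma, proved in the Appendix.

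Section \ref{S:4} establishes (I) and (II). The tool for (II) is the classical interior variation of Schiffer, performed closer and closer to the tip of the hull. It barely moves the hull but distorts the coordinate at the tip by a definite amount, which is incompatible with a nonzero drift density. Quasiconformal variations of driving functions were studied for other purposes by Sung and Wang \cite{SW}.

Section \ref{S:5} proves (III), using the cut times of ${\rm SLE}_6$. Their existence is due to Beffara \cite{Be}. Decompositions at cut points, with an associated local time, were developed by Vir\'ag \cite{V} for the Brownian excursion and by Dub\'edat \cite{Du} for ${\rm SLE}_\kappa(\kappa-4,\kappa-4)$. The function $M$ of Section \ref{S:5} is the one behind \cite[Proposition 2]{Du}. A drift proportional to a local time also occurs, for $\kappa=4$, in Sheffield's exploration trees \cite{Sh}. We need an adapted decomposition of ${\rm SLE}_6$ itself, and we construct it directly.

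Throughout, $\Pi z:=\ol z$, $B(z,r)$ is an open disk, $|E|$ is the area of a set $E\subset\CC$, and $C$ denotes absolute constants.

\section{Loewner chains and their conformal images}\label{S:2}

\subsection{Chains in slit domains}

A {\it chain} is a family of hulls $(K_t)_{t<T}$ generated by the Loewner equation $\partial_tg_t=2/(g_t-W_t)$ with a continuous driving function $W$. We identify the chain with $W$ and put $\ol K_0:=\{W_0\}$. For a hull $K$, let $g_K:\HH\setminus K\to\HH$ be the conformal map with $g_K(z)=z+{\rm cap}(K)/z+O(|z|^{-2})$. Thus $g_t=g_{K_t}$ and ${\rm cap}(K_t)=2t$.

A set is {\it symmetric} if it is invariant under $\Pi$. A {\it window} is a bounded symmetric Jordan domain. For a symmetric open set $G\ni W_0$, let
\[
\tau_G:=\inf\{t:\ol K_t\not\subset G\}\wedge T .
\]
A {\it real conformal map} on $G$ is an injective holomorphic map that commutes with $\Pi$ and sends $G\cap\HH$ into $\HH$. Put $G(\s):=\CC\setminus\bigcup_j(C_j\cup\Pi C_j)$. We use two known results.

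\medskip\noindent
{\bf (T.1)} (\cite[\S5]{LSW2}, \cite[\S4.6]{L}; for the regularity see \cite{CFS,M}.) Let $\varphi$ be real conformal on $G$ and $t<\tau_G$. Then $h_t:=g_{\varphi(K_t)}\circ\varphi\circ g_t^{-1}$ extends to a real conformal map near the interval $\RR\setminus g_t(\RR\setminus\ol K_t)$, which contains $W_t$. The functions $h_t,h_t',h_t'',\partial_th_t$ are jointly continuous, and $(\partial_th_t)(W_t)=-3h_t''(W_t)$. In the time
\[
\tilde t:=\int_0^th_s'(W_s)^2ds,
\]
the hulls $\varphi(K_t)$ form a chain driven by $\wt W_{\tilde t}=h_t(W_t)$. The maps $h_t$ send solutions of the Loewner equation for $W$ to solutions of that for $\wt W$. If $W$ is a semimartingale, It\^o's formula gives
\begin{equation}\label{ito}
d\wt W_{\tilde t}=h_t'(W_t)\,dW_t+\tfrac12h_t''(W_t)\,(d\<W\>_t-6\,dt).
\end{equation}

\noindent
{\bf (T.2)} (\cite[\S2]{CFS}, \cite[\S4]{M}.) For a Komatu-Loewner evolution $(F_t)$ in $D(\s)$, the map $h_t:=g_{F_t}\circ(g_t^D)^{-1}$ extends to a real conformal map on $G(\s(t))$, with the same joint continuity. With $\sigma(t):=\int_0^th_r'(\xi(r))^2dr$, the hulls $K_{\sigma(t)}:=F_t$ form a chain driven by $W_{\sigma(t)}=h_t(\xi(t))$. Conversely, every chain arises in this way up to time $\tau_{G(\s)}$. At the point $\xi(t)$ one has $\partial_th_t=-3h_t''+\bB h_t'$. Hence $\xi$ is a semimartingale if and only if $W$ is, and then
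\begin{equation}\label{itoKL}
dW_{\sigma(t)}=h_t'(\xi(t))\big(d\xi(t)+\bB(\xi(t),\s(t))\,dt\big)+\tfrac12h_t''(\xi(t))\big(d\<\xi\>_t-6\,dt\big).
\end{equation}

Accordingly, we regard Komatu-Loewner evolutions as chains that avoid the slits. We call an evolution started from $\w=(\xi,\s)$ {\it complete} if it leaves every window $U$ with $\xi\in U$ and $\ol U\subset G(\s)$ before its lifetime. This only excludes premature killing.

\begin{lem}
An evolution that runs forever, or until $(\xi(t),\s(t))$ leaves every compact subset of $\RR\times\cS$, is complete.
\end{lem}

\pf Suppose $\ol F_t\subset U$ for all $t<\zeta$. The maps $g^D_t$ are univalent on the fixed domain $G(\s)\setminus\ol U$ and normalized at infinity, so they form a normal family with univalent limits. Their coefficients $2t$ at infinity are bounded, so $\zeta<\infty$, and $\xi(t)$ is bounded. Surround the slits by disjoint Jordan curves in $D\setminus\ol U$. Their images keep the slits of $D(\s(t))$ bounded and away from each other and from $\RR$. The modulus of the ring between a slit and its curve is preserved, so no slit shrinks to a point. Hence $(\xi(t),\s(t))$ stays in a compact set, a contradiction. \qed

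\subsection{Local families and invariant laws}

Let $\P,\P'$ be laws of chains started from $x$ and $\varphi(x)$. We say that $\varphi$ {\it carries $\P$ to $\P'$ on $G$} if the chain $(\varphi(K_t))_{t<\tau_G}$ under $\P$, reparametrized by capacity, has the law of $(K_t)_{t<\tau_{\varphi(G)}}$ under $\P'$. It suffices to check this on windows $U$ with $\ol U\subset G$. Indeed, $\ol K_t\cup\Pi\ol K_t$ is a continuum with connected complement, so if it lies in $G$, then it lies in one of countably many such windows.

A {\it family} is a collection $\{\P_\w:\w\in\RR\times\cS\}$, where $\P_\w$ is a law of complete evolutions started from $\w$. Nothing is assumed about the dependence on $\w$. As in \cite{CF,M}, we consider two properties.

\medskip\noindent
{\bf (LOC)} (Locality.) For every $\w=(\xi,\s)$ and every hull $A\subset D(\s)$ with $\xi\notin\ol A$, the map $\Phi_A$ carries $\P_\w$ to $\P_{(\Phi_A(\xi),\s')}$ on $G(\s)\setminus(\ol A\cup\Pi A)$, where $D(\s')$ is the image of $\Phi_A$.

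\medskip\noindent
{\bf (DMP)} (Domain Markov property.) For every $\w$ and $t$, on $\{t<\zeta\}$, the conditional law under $\P_\w$ of $(g_t^D(F_{t+r}\setminus F_t))_{r}$ given $(F_r)_{r\le t}$ is $\P_{(\xi(t),\s(t))}$.

\medskip
A law $\P$ of chains $(K_t)_{t\ge0}$ started from $0$ is called {\it invariant} if every real conformal map $\varphi$ on a symmetric open set $G\ni0$ carries $\P$ to its translate by $\varphi(0)$. Dilations show that an invariant law has Brownian scaling. By \eqref{ito}, ${\rm SLE}_6$ is invariant. We write $\P^{(\w)}$ for the translate of $\P$ by $\xi$, killed at $\tau_{G(\s)}$. By \eqref{itoKL}, the family $\{\P^{(\w)}\}$ obtained from ${\rm SLE}_6$ is ${\rm SKLE}_{\sqrt6,-\bB}$; this is \cite[Theorem 4.2]{CFS}.

\subsection{Quasiconformal perturbations}

For a compactly supported function $\mu$ with $\|\mu\|_\infty<1$, the {\it principal solution} is the unique quasiconformal homeomorphism $\varphi$ of $\CC$ with $\bar\partial\varphi=\mu\,\partial\varphi$ and $\varphi(z)=z+O(1/z)$ at infinity; see \cite[Chapter 5]{AIM}.

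\begin{lem}\label{L:qc}
There is an absolute constant $k_0>0$ with the following property. Let $K$ be a hull, $g=g_K$, and let $E\subset\ol\HH$ be compact and disjoint from $\ol K$. Suppose that $|\mu|\le k\le k_0$, that $\mu$ vanishes off $E\cup\Pi E$, and that $\mu\circ\Pi=\ol\mu$. Let $\varphi$ be the principal solution, and extend $h:=g_{\varphi(K)}\circ\varphi\circ g^{-1}$ by reflection. Then
\begin{equation}\label{qc1}
\sup_\CC|h-\id|\le Ck|g(E)|^{1/2},\qquad|{\rm cap}(\varphi(K))-{\rm cap}(K)|\le Ck(|g(E)|+|E|).
\end{equation}
Moreover, $h$ is conformal off $g(E)\cup\Pi g(E)$, and there
\begin{equation}\label{qc2}
\big|h(u)-u-\Xi(u)-\ol{\Xi(\ol u)}\big|\le Ck^2|g(E)|^{1/2},\qquad \Xi(u):=\frac1\pi\int_E\frac{\mu(z)g'(z)^2}{u-g(z)}\,dx\,dy .
\end{equation}
\end{lem}

\pf The map $h$ is the principal solution for the symmetric coefficient $\mu_h$ given by $\mu_h\circ g=\mu\,g'/\ol{g'}$. This coefficient is supported on a set of area $a=2|g(E)|$. Thus $h=\id+{\cal C}v$, where ${\cal C}$ is the Cauchy transform, $v=\mu_h+\mu_h{\cal B}v$, and ${\cal B}$ is the Beurling transform. Since ${\cal B}$ is bounded on $L^4$, for small $k_0$ we have
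\[
\|v\|_4\le2ka^{1/4},\qquad\|v-\mu_h\|_4\le Ck^2a^{1/4}.
\]
By H\"older's inequality, $\|{\cal C}f\|_\infty\le Ca^{1/4}\|f\|_4$ for every $f$ supported on a set of area $a$. This gives the first bound in \eqref{qc1}. It also gives \eqref{qc2}, since ${\cal C}\mu_h(u)=\Xi(u)+\ol{\Xi(\ol u)}$ by a change of variables.

The coefficient of $1/u$ in $h$ is $\pi^{-1}\int v=O(ka)$, and likewise that of $\varphi$ is $O(k|E|)$. Their difference is ${\rm cap}(\varphi(K))-{\rm cap}(K)$. \qed

Taking $K=\emptyset$ gives $\sup|\varphi-\id|\le Ck|E|^{1/2}$.

\section{Reduction to the upper half-plane}\label{S:3}

Locality relates two domains only through a canonical map. We show that it in fact relates any two domains through any local conformal map. The following lemma is proved in the Appendix.

\begin{lem}\label{L:app}
Let $\s,\s'\in\cS$, let $U$ be a window and $\xi\in U\cap\RR$. Let $\varphi$ be real conformal near $\ol U$, and suppose that $\ol U\subset G(\s)$ and $\varphi(\ol U)\subset G(\s')$. Then there are hulls $A_n\subset D(\s)$ and $A_n'\subset D(\s')$ with $\ol A_n\cap\ol U=\emptyset$, and conformal maps $\varphi_n$ from $D(\s)\setminus A_n$ onto $D(\s')\setminus A_n'$, with these properties. The map $\varphi_n$ sends the $j$th slit to the $j$th slit and satisfies $\varphi_n(z)-z\to0$ at infinity. It extends to a real conformal map near $\ol U$ with $\varphi_n(\xi)=\varphi(\xi)$. Finally, $\varphi_n\to\varphi$ uniformly on $\ol U$.
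\end{lem}

\begin{prop}\label{P:carry}
If $\{\P_\w\}$ is local, then in the setting of Lemma \ref{L:app} the map $\varphi$ carries $\P_{(\xi,\s)}$ to $\P_{(\varphi(\xi),\s')}$ on $U$.
\end{prop}

\pf Put $\w=(\xi,\s)$ and $\w'=(\varphi(\xi),\s')$. Uniqueness of canonical maps gives $\Phi_{A_n}=\Phi_{A_n'}\circ\varphi_n$. By {\bf(LOC)}, the maps $\Phi_{A_n}$ and $\Phi_{A_n'}$ carry $\P_\w$ and $\P_{\w'}$ to the same law. Hence $\varphi_n$ carries $\P_\w$ to $\P_{\w'}$ on $U$. The two laws do not depend on $n$, so it remains only to pass to the limit along each path.

Exhaust $\varphi(U)$ by windows $V_r\ni\varphi(\xi)$, $0<r<1$, with $\ol V_r\subset V_{r'}$ for $r<r'$. Let $\tau(r)$ and $\tau_n(r)$ be the exit times of $\varphi(K)$ and $\varphi_n(K)$ from $V_r$, measured in the time of $K$. For each $\eps>0$ and large $n$ we have $\tau(r-\eps)\le\tau_n(r)\le\tau(r+\eps)$. Since $\tau$ is monotone, $\tau_n(r)\to\tau(r)$ almost surely for all but countably many $r$. Fix such an $r$, and $r'\in(r,1)$.

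Let $\chi$ be a smooth symmetric cutoff function, compactly supported in $\varphi(U)$ and equal to $1$ near $\ol V_{r'}$. The maps
\[
\psi_n:=\id+\chi\cdot(\varphi_n\circ\varphi^{-1}-\id)
\]
converge to the identity in $C^1$. For large $n$ they are therefore principal solutions. Their coefficients tend to $0$ uniformly and are supported in a fixed compact set disjoint from $\ol V_{r'}$. By \eqref{qc1}, the driving functions and capacities of $\varphi_n(K_t)=\psi_n(\varphi(K_t))$ converge to those of $\varphi(K_t)$, uniformly in $t<\tau(r')$. Therefore $\varphi(K)$, killed on leaving $V_r$, has the law $\P_{\w'}$ killed on leaving $V_r$. Let $r\uparrow1$. \qed

\begin{thm}\label{T:red}
For each $N\ge0$, the map $\P\mapsto\{\P^{(\w)}\}$ is a bijection from invariant laws onto local families.
\end{thm}

\pf Each $\Phi_A$ is real conformal, so an invariant law gives a local family. The family determines the law, because the slits can be placed arbitrarily far away.

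Let $\{\P_\w\}$ be local. For a window $U\ni0$, choose $\s$ with $\ol U\subset G(\s)$ and kill $\P_{(0,\s)}$ at $\tau_U$. By Proposition \ref{P:carry} with $\varphi=\id$, the result does not depend on $\s$. These laws are thus consistent. They define a law $\P$ of chains with lifetime $T=\lim_n\tau_{B(0,n)}>0$.

Proposition \ref{P:carry} shows that every real conformal $\varphi$ carries $\P$ to its translate by $\varphi(0)$, and that $\P_\w=\P^{(\w)}$ for all $\w$. Finally, the law of $T$ is invariant under dilations, so $T=\infty$ almost surely. \qed

In particular, invariance under dilations and translations, which is an axiom in \cite[\S3.1]{CF}, is a consequence of locality.

\section{Characterization of locality}\label{S:4}

\subsection{Interior variations near the tip}

Let $\Omega$ be the separable metric space of continuous paths $\omega=(W_s)_{0\le s\le t}$ with $W_0=0$ and arbitrary finite duration $t$. The metric is $|t-t'|+\sup_s|W_{s\wedge t}-W'_{s\wedge t'}|$. For $\omega\in\Omega$ and $\delta>0$, put
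\[
z(\omega,\delta):=g_t^{-1}(W_t+i\delta),\qquad d(\omega,\delta):={\rm dist}\big(z(\omega,\delta),\partial(\HH\setminus K_t)\big).
\]

Let $\eta>0$ be a small absolute constant, to be fixed in the next proof. An {\it index} is a triple $j=(r,p,a)$ with $r\in2^\ZZ$, $p\in r(\ZZ+i\ZZ)$, $\Im p>r$ and $a^8=1$. Let $E_j:=\ol{B(p,r)}$. Let $\varphi_j$ be the principal solution for the coefficient equal to $\eta a$ on $E_j$, to $\eta\ol a$ on $\Pi E_j$, and to $0$ elsewhere. If $\ol K_t\cap E_j=\emptyset$, let $T_j\omega\in\Omega$ be the driving function of the chain $(\varphi_j(K_s)-\varphi_j(0))_{s\le t}$.

Let ${\cal J}(\omega,\delta)$ be the set of indices with
\[
d(\omega,\delta)/400\le r\le d(\omega,\delta)/50,\qquad|p-z(\omega,\delta)|\le d(\omega,\delta).
\]
Its cardinality is bounded by an absolute constant.

\begin{lem}\label{L:var}
There are an absolute constant $c_0>0$ and a choice $j=j(\omega,\delta)$, Borel in $\omega$, such that $\ol K_t\cap E_j=\emptyset$ and the following hold. Here $h_s$ is associated with $\varphi_j$ as in {\bf(T.1)}.
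\begin{description}
\item{\rm(i)} $1/2\le h_s'(W_s)\le2$ for all $s\le t$.
\item{\rm(ii)} $|h_t'(W_t)-1|\ge c_0$ and $|h_t''(W_t)|\ge c_0/\delta$.
\item{\rm(iii)} $j\in{\cal J}(T_j\omega,\delta)$.
\item{\rm(iv)} $T_{j(\omega,\delta)}\omega\to\omega$ as $\delta\downarrow0$.
\end{description}
\end{lem}

\pf Write $z,d$ for $z(\omega,\delta),d(\omega,\delta)$, and put $w=W_t+i\delta$. Take $r$ with $d/200<r\le d/100$ and $p$ with $|p-z|\le r$. Then $E_j\subset\ol{B(z,d/50)}$. For $s\le t$, the map $g_s$ sends $B(z,d)$ into $\HH$. By the Schwarz-Pick lemma,
\begin{equation}\label{pick}
g_s(E_j)\subset B(g_s(z),y_s/20),\qquad y_s:=\Im g_s(z).
\end{equation}

(i) By \eqref{pick} and Lemma \ref{L:qc}, $h_s$ is holomorphic in $B(W_s,y_s/2)$ and $|h_s-\id|\le C\eta y_s$. Cauchy's estimate gives (i) for small $\eta$.

(ii) Put $v=g_t(p)$ and $\lambda=\eta a\,r^2g_t'(p)^2$. Koebe's theorems show that $|\lambda|$ is comparable to $\eta\delta^2$, with absolute constants. By \eqref{qc2} and the mean value property,
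\[
h_t(u)=u+\frac\lambda{u-v}+\frac{\ol\lambda}{u-\ol v}+O(\eta^2\delta),\qquad u\in B(W_t,\delta/2).
\]
Therefore
\[
h_t'(W_t)-1=-2\Re\frac\lambda{(W_t-v)^2}+O(\eta^2),\qquad h_t''(W_t)=4\Re\frac\lambda{(W_t-v)^3}+O(\eta^2/\delta).
\]
For each of these two fractions, at most two of the eight values of $a$ make the absolute value of its real part less than $\sin(\pi/8)$ times its modulus. Choose one of the remaining values. Since $\delta/2\le|W_t-v|\le2\delta$, (ii) follows for small $\eta$.

(iii) We have $|\varphi_j-\id|\le C\eta d$. So the distance from $\varphi_j(z)$ to the boundary of $\HH\setminus\varphi_j(K_t)$ is $d+O(\eta d)$. The image of $\varphi_j(z)$ under $g_{\varphi_j(K_t)}$ is $h_t(w)=h_t(W_t)+i\delta+O(\eta\delta)$. By Koebe's distortion theorem,
\[
z(T_j\omega,\delta)=z+O(\eta d),\qquad d(T_j\omega,\delta)=d+O(\eta d).
\]
This gives (iii) for small $\eta$. We now fix $\eta$, and let $j(\omega,\delta)$ be the first index, in some enumeration, that meets the requirements above.

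(iv) By \eqref{qc1}, it suffices to show that $\sup_{s\le t}|g_s(E_j)|\to0$. Put $f_s=g_s\circ g_t^{-1}$. By \eqref{pick}, $g_s(E_j)\subset f_s(B(w,\delta/20))$. By Koebe's theorem, the area of the latter set is comparable to $\delta^2|f_s'(w)|^2$. For fixed $s$ this area tends to $0$, because $f_s(\HH\cap B(W_t,1))$ has finite area.

Next, $\sup_\HH|f_s-f_{s'}|\to0$ as $|s-s'|\to0$, by \cite[(3.12) and Lemma 4.13]{L}. Cauchy's estimate gives $\delta|f_s'(w)-f_{s'}'(w)|\le\sup_\HH|f_s-f_{s'}|$. So the convergence is uniform in $s\in[0,t]$. \qed

\subsection{Semimartingale driving processes}

In this subsection, semimartingales are taken in their own filtration, with the usual augmentation.

\begin{prop}\label{P:semi}
Let $\P$ be an invariant law under which $W$ is a semimartingale. Then $W=\sqrt6B+\Gamma$, where $B$ is a Brownian motion, $\Gamma$ is continuous and of finite variation, and $d\Gamma$ is almost surely singular with respect to $dt$.
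\end{prop}

\pf Let $\Gamma$ be the finite variation part of $W$, and put $\rho_t=t+\<W\>_t$. There are predictable densities $\theta$ and $\beta$ with
\[
d\<W\>_t-6\,dt=\theta_t\,d\rho_t,\qquad d\Gamma_t=\beta_t\,d\rho_t+d\Gamma^\perp_t,\qquad d\Gamma^\perp\perp d\rho .
\]
We regard $\rho,\theta,\beta$ as Borel functions on $\Omega$, and define a measure on $\Omega$ by
\[
\nu(\Lambda):=\E\int_0^\infty\1_\Lambda\big(W|_{[0,t]}\big)\,d\rho_t .
\]
Its restriction $\nu_R$ to $\{\rho\le R\}$ is finite. By L\'evy's theorem, it suffices to prove that $\theta=\beta=0$ $\nu$-a.e.

Fix an index $j$, and write $h',h''$ for $h_t'(W_t),h_t''(W_t)$. Until the chain reaches $E_j$, the paths of $W$ and of its image determine each other. So \eqref{ito} gives the decomposition of the image in its own filtration. In particular, the image of $d\rho$ is $(h')^2d\rho$. By invariance, this decomposition is also obtained by evaluating $\rho,\theta,\beta$ on the image path. Hence, $\nu$-a.e.\ on $\Omega_j:=\{\ol K_t\cap E_j=\emptyset\}$,
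\begin{equation}\label{cocycle}
\rho(T_j\omega)=\int_0^th_s'(W_s)^2d\rho_s,\qquad\beta(T_j\omega)=\frac{\beta(\omega)}{h'}+\frac{\theta(\omega)\,h''}{2(h')^2}.
\end{equation}
Invariance also gives, for Borel $\Lambda\subset\Omega$,
\begin{equation}\label{jac}
\int_{\Omega_j}\1_\Lambda(T_j\omega)\,(h')^2\,\nu(d\omega)\le\nu(\Lambda).
\end{equation}

Put $T^\delta\omega:=T_{j(\omega,\delta)}\omega$. We split according to the value of $j(\omega,\delta)$ and use \eqref{cocycle}, \eqref{jac} and Lemma \ref{L:var}(i),(iii). This gives
\begin{equation}\label{push}
\nu_R\big(T^\delta\omega\in\Lambda\big)\le4\sum_j\nu_{4R}\big(\Lambda\cap\{j\in{\cal J}(\cdot,\delta)\}\big)\le C\nu_{4R}(\Lambda),
\end{equation}
uniformly in $\delta$.

Given $\eps>0$, Lusin's theorem provides a closed set $\Lambda_0$ on which $\beta$ is continuous and whose complement has $\nu_{4R}$-measure less than $\eps$. By \eqref{push}, both $\omega$ and $T^\delta\omega$ lie in $\Lambda_0$ outside a set of $\nu_R$-measure at most $(1+C)\eps$. Lemma \ref{L:var}(iv) now implies that
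\[
\beta\circ T^\delta\to\beta\quad\hbox{in $\nu_R$-measure as }\delta\downarrow0 .
\]

There are countably many indices, so \eqref{cocycle} holds $\nu$-a.e.\ with $j=j(\omega,\delta)$. Since $1/2\le h'\le2$, the functions $\theta h''$ are bounded in $\nu_R$-measure as $\delta\downarrow0$. But $|h''|\ge c_0/\delta$, so $\theta=0$ a.e. Then $|\beta\circ T^\delta-\beta|=|\beta|\,|1/h'-1|\ge c_0|\beta|/2$, so $\beta=0$ a.e. As $R$ is arbitrary, the proof is complete. \qed

\begin{thm}\label{T:semi}
Let $\{\P_\w\}$ be a local family such that $(\xi(t))_{t<\zeta}$ is a semimartingale under $\P_\w$ for at least one $\w$. Then under every $\P_\w$,
\[
\xi(t)=\xi(0)+\sqrt6\,B_t-\int_0^t\bB(\xi(r),\s(r))\,dr+\Gamma_t,\qquad t<\zeta,
\]
where $B$ is a Brownian motion, $\Gamma$ is continuous and of finite variation, and $d\Gamma$ is singular with respect to $dt$. If the drift of $\xi$ is absolutely continuous under every $\P_\w$, then the family is ${\rm SKLE}_{\sqrt6,-\bB}$.
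\end{thm}

\pf Let $\P$ be the invariant law given by Theorem \ref{T:red}. By {\bf(T.2)}, $W$ is a semimartingale under $\P$ until the chain leaves a small disk. By scaling, this holds for every disk. So Proposition \ref{P:semi} applies.

Comparing quadratic variations in \eqref{itoKL} gives $\<\xi\>_t=6t$. Then \eqref{itoKL} reads $d\xi+\bB\,dt=dW_{\sigma(t)}/h_t'(\xi(t))$. Since $\sigma$ is $C^1$ with positive derivative, the right side has singular drift. If the drift of $\xi$ is absolutely continuous, then $\Gamma=0$. \qed

\subsection{Characterization of locality of ${\rm SKLE}_{\alpha,b}$}

\begin{thm}\label{T:markov}
A family satisfies {\bf(LOC)} and {\bf(DMP)} if and only if it is ${\rm SKLE}_{\sqrt6,-\bB}$.
\end{thm}

\pf {\bf ``If'' part.} This is due to \cite{CF,M}. Locality also follows from Theorem \ref{T:red} applied to ${\rm SLE}_6$.

\medskip\noindent
{\bf ``Only if'' part.} Let $\P$ be the invariant law given by Theorem \ref{T:red}. We show that it has stationary independent increments. Write $W^{(u)}:=W_{u+\cdot}-W_u$. Fix $u,v>0$ and continuous functionals $F$ on $C[0,u]$ and $f$ on $C[0,v]$, both bounded by $1$. Fix $\s$ and put $T=\tau_{G(\s)}$. Let $\sigma(t)$ be as in {\bf(T.2)}, with $\sigma(t)=\infty$ for $t\ge\zeta$.

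Condition on the past up to $\sigma(t)<T$. By {\bf(DMP)}, the future of the evolution, mapped by $g^D_t$, has law $\P^{(\xi(t),\s(t))}$. Apply the real conformal map $h_t$ of {\bf(T.2)} and use invariance. It follows that the conditional law of $W^{(\sigma(t))}$ agrees with $\P$ until the chain reaches the images of the slits. Consequently,
\[
\big|\E[f(W^{(\sigma(t))})\mid\hbox{past}]-\E f(W)\big|\le2\,\P(T\le\sigma(t)+v\mid\hbox{past}).
\]

Let $\sigma_n$ be the first of the times $\sigma(k2^{-n})$, $k\ge1$, that exceeds $u$. Summing over $k$ gives
\[
\big|\E\big[F(W)\big(f(W^{(\sigma_n)})-\E f(W)\big);\ \sigma_n<T\big]\big|\le2\,\P(\sigma_n<T\le\sigma_n+v).
\]
On $\{u<T\}$ we have $\sigma_n\downarrow u$. Therefore
\[
\big|\E\big[F(W)\big(f(W^{(u)})-\E f(W)\big);\ u<T\big]\big|\le2\,\P(T\le u+v).
\]
Now send the slits to infinity. The law $\P$ does not change, and $T\to\infty$ almost surely. Hence $W^{(u)}$ is independent of $W|_{[0,u]}$ and has law $\P$.

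As in Schramm's argument, $W$ is thus a constant multiple of Brownian motion plus a linear drift. Proposition \ref{P:semi} gives $W=\sqrt6B$. \qed

\begin{cor}\label{C:main}
Let $\alpha\ge0$ and $b$ be locally Lipschitz on $\RR\times\cS$. Then ${\rm SKLE}_{\alpha,b}$ is local if and only if $\alpha\equiv\sqrt6$ and $b\equiv-\bB$.
\end{cor}

\pf Suppose it is local. By Theorem \ref{T:semi}, we have $\alpha^2=6$ and $b=-\bB$ at $(\xi(t),\s(t))$ for a.e.\ $t<\zeta$, from every initial value. Let $t\downarrow0$. The converse is part of Theorem \ref{T:markov}. \qed

\section{Local evolutions without the domain Markov property}\label{S:5}

Under a conformal map, $dt$ is multiplied by $h_t'(W_t)^2$, whereas a displacement of $W$ is multiplied by $h_t'(W_t)$. We construct a local time that transforms like a displacement. It can then be added to the driving function of ${\rm SLE}_6$.

\subsection{Excursion systems}

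For a continuous function $W$, consider the equations
\begin{equation}\label{XY}
X_u=X_s+(W_u-W_s)+\int_s^u\frac{2\,dr}{X_r},\qquad Y_u=Y_s-(W_u-W_s)+\int_s^u\frac{2\,dr}{Y_r}.
\end{equation}
They say that $W-X$ and $W+Y$ solve the Loewner equation. By a {\it solution} on $[s,t]$ we mean a continuous solution with $X,Y>0$ on $(s,t]$. The difference of two solutions of either equation keeps its sign and does not increase in absolute value. So solutions are unique and monotone in their initial values.

When $W=\sqrt6B$, the generator of $(X,Y)$ is
\[
{\cal L}=3(\partial_X-\partial_Y)^2+\frac2X\,\partial_X+\frac2Y\,\partial_Y .
\]
Put $\Sigma=X+Y$ and $x=(Y-X)/\Sigma$. Let $m(x)=(1-x^2)^{1/3}$, $I(x)=\int_0^x(1-y^2)^{-2/3}dy$ and $J=I(1)$. Define
\[
M:=\Sigma\,m(x)=(4XY\Sigma)^{1/3},\qquad Q:=\Sigma^2q(x),\quad q(x):=1+x^2+\frac2J\big(3m(x)-xI(x)\big).
\]
Both $M$ and $Q$ are continuous on $[0,\infty)^2$ and vanish on its boundary.

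\begin{lem}\label{L:MQ}
\begin{description}
\item{\rm(i)} On $(0,\infty)^2$ we have ${\cal L}M=0$, ${\cal L}Q=40$, $M\le\Sigma$ and $0<Q\le C\Sigma M$. Moreover, $Q$ is strictly increasing in each variable.
\item{\rm(ii)} For every solution of \eqref{XY} on $[s,u]$,
\begin{equation}\label{apriori}
\Sigma_u\le\Sigma_s+6\sqrt{u-s}+2\,{\rm osc}_{[s,u]}W,\qquad\max_{[s,u]}M\ge2\sqrt{u-s}.
\end{equation}
\end{description}
\end{lem}

\pf (i) Let ${\cal D}=3(1-x^2)\partial_x^2-4x\partial_x$. A direct computation gives
\[
{\cal L}(\Sigma^pf(x))=\frac{4\Sigma^{p-2}}{1-x^2}\,({\cal D}+2p)f .
\]
One checks that ${\cal D}m=-2m$, $({\cal D}+4)(xI)=6m$ and $({\cal D}+4)(1+x^2)=10(1-x^2)$. Hence ${\cal L}M=0$ and ${\cal L}Q=40$. The bounds on $Q$ follow from
\[
q=(1-|x|)^2+2|x|\big(1-I(|x|)/J\big)+6m/J .
\]
Finally,
\[
\Sigma^{-1}\partial_YQ=2q+(1-x)q'=2(1+x)\big(1-I/J\big)+\frac6J(1-x)(2+x)I'>0,
\]
and $Q$ is symmetric in $X$ and $Y$.

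(ii) After the last time in $[s,u]$ at which $X\le\sqrt{u-s}$ (or after $s$, if there is none), the integral in \eqref{XY} contributes at most $2\sqrt{u-s}$. The same holds for $Y$, and the first bound follows.

Next, $\Sigma'=8\Sigma^2/M^3\ge8/\Sigma$. At the midpoint $u_1$ of $[s,u]$ this gives $\Sigma_{u_1}\ge4\sqrt{u_1-s}$, and also $1/\Sigma_{u_1}\ge8(u-u_1)/\max_{[s,u]}M^3$. The second bound follows. \qed

Call an interval $(s,t]$ {\it free} for $W$ if \eqref{XY} has a solution on $[s,t]$ with $X_s=Y_s=0$. Informally, the tip does not return during $(s,t]$ to the boundary that existed at time $s$.

An {\it excursion system} for $W$, on $[0,\tau]$ or on $[0,\infty)$, is a pair of functions $(X,Y)$ together with a closed set $Z\ni0$ such that:
\begin{description}
\item[(E.1)] $X=Y=0$ on $Z$.
\item[(E.2)] On each component of $Z^c$, with endpoints $a<b$, the pair $(X,Y)$ is the solution of \eqref{XY} started from $(0,0)$ at time $a$. If $b\in Z$, then $X_{b-}\wedge Y_{b-}=0$.
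\end{description}
The components of $Z^c$ are called {\it excursions}. By \eqref{apriori}, $(X,Y)$ is right continuous, and $M_t:=M(X_t,Y_t)$ and $Q_t:=Q(X_t,Y_t)$ are continuous. Also $Z=\{M=0\}$. The following observation is immediate and will be essential.
\begin{equation}\label{obs}
\begin{minipage}{0.85\textwidth}
An excursion system for $W$ is also one for $W+\Gamma$, whenever $\Gamma$ is continuous and constant on each excursion.
\end{minipage}
\end{equation}

\begin{lem}\label{L:max}
The set $Z=\{t:\hbox{no interval }(s,t]\hbox{ is free}\}$ defines an excursion system on $[0,\infty)$. It dominates every other excursion system in both coordinates, and its value at time $t$ depends only on $W|_{[0,t]}$.
\end{lem}

\pf A free interval extends slightly to the right, so $Z$ is closed. By monotonicity, if $(s,s']$ and $(s',t]$ are free, then so is $(s,t]$. If the intervals $(s_n,t]$ are free and $s_n\downarrow s$, then the solutions increase with $n$ and obey \eqref{apriori}. By monotone convergence, $(s,t]$ is free.

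Thus for $t\notin Z$ there is a smallest $a$ such that $(a,t]$ is free, and $a\in Z$. So $(a,t]$ is free for all $t$ in the excursion $(a,b)$. If $b<\infty$ and $X_{b-},Y_{b-}>0$, then $(a,b]$ would be free, contrary to $b\in Z$. This proves {\bf(E.2)}. Finally, $(X_t,Y_t)$ is the largest value at $t$ of a solution started from $(0,0)$ at an earlier time. This gives the remaining assertions. \qed

We call this the {\it maximal system} of $W$. It is adapted to the completed filtration of $W$, since the events involved are projections of Borel sets.

\subsection{Local time and uniqueness}

In this subsection $W=\sqrt6B$, where $B$ is a Brownian motion in some filtration. For an excursion system, let $n_\eps(t)$ be the number of excursions in which $M$ has reached $\eps$ by time $t$.

\begin{lem}\label{L:lt}
Let $\tau$ be a bounded stopping time and $(X,Y)$ an adapted excursion system on $[0,\tau]$. Then $\eps n_\eps$ converges as $\eps\downarrow0$, uniformly on $[0,\tau]$ in $L^2$, to a continuous increasing process $L$ that is constant on each excursion. Moreover,
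\begin{equation}\label{ident}
\E L_\tau=\E M_\tau,\qquad\E Q_\tau=40\,\E\,\Leb([0,\tau]\setminus Z).
\end{equation}
\end{lem}

\pf By \eqref{apriori}, $\sup_{[0,\tau]}\Sigma$ has all moments. Let $S_i$ be the time at which the $i$th excursion to reach $\eps$ does so, and let $T_i$ be the end of that excursion. The sets $\Lambda_\eps:=\bigcup_i[S_i,T_i)$ increase to $Z^c$ as $\eps\downarrow0$.

On $[S_i,T_i)$ we have $dM=H\,dB$, where $H=\sqrt6(\partial_X-\partial_Y)M$. The process $M_{t\wedge T_i\wedge\tau}-M_{t\wedge S_i\wedge\tau}$ is a dominated local martingale, hence an $L^2$-martingale. Therefore
\[
\E\int_0^\tau\1_{\Lambda_\eps}H^2\,dt=\sum_i\E\big[M^2_{T_i\wedge\tau}-M^2_{S_i\wedge\tau}\big]\le\E M_\tau^2 .
\]
So $\int\1_{\Lambda_\eps}H\,dB$ converges uniformly in $L^2$ to the martingale $\int\1_{Z^c}H\,dB$. We also have
\[
0\le M_t-\eps n_\eps(t)-\int_0^t\1_{\Lambda_\eps}H\,dB\le\eps .
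\]
Hence $\eps n_\eps\to L:=M-\int\1_{Z^c}H\,dB$. This proves the assertions about $L$.

In the same way, ${\cal L}Q=40$ gives
\[
\E\big[Q_\tau\1_{\Lambda_\eps}(\tau)\big]-\E\sum_{S_i\le\tau}Q_{S_i}=40\,\E\,\Leb([0,\tau]\cap\Lambda_\eps).
\]
By the second bound in \eqref{apriori}, the excursion containing $S_i$ began at most $\eps^2/4$ time units earlier. By the first bound, $\Sigma_{S_i}\le\varrho_\eps$, where $\varrho_\eps$ is $3\eps$ plus twice the modulus of continuity of $W$ on $[0,\tau]$ at scale $\eps^2/4$. Thus
\[
\sum_{S_i\le\tau}Q_{S_i}\le C\varrho_\eps\,\eps n_\eps(\tau),
\]
which tends to $0$ in $L^1$ by the Cauchy-Schwarz inequality. Letting $\eps\downarrow0$ completes the proof. \qed

The next lemma is a form of the existence of cut times \cite{Be}. We give a proof suited to our definition.

\begin{lem}\label{L:null}
For the maximal system of $W=\sqrt6B$, we have $\Leb(Z)=0$ almost surely.
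\end{lem}

\pf We first show that a free interval exists with positive probability. For $\eps<1/2$, run \eqref{XY} from $(\eps,\eps)$ until $X\wedge Y=0$, restart it from $(\eps,\eps)$, and continue in this way. The runs are independent and identically distributed. They are finite, because $X/\sqrt6$ is a Bessel process of dimension $5/3$. In each run, $M$ is a nonnegative local martingale started from $2\eps$, so it reaches $1$ with probability $2\eps$.

Let $t_\eps$ be the first time at which $M=1$, and let $s_\eps$ be the start of that run. The process $Q_t-40t$ is a submartingale, since restarts increase $Q$. Before $t_\eps$ we have $Q\le C\Sigma$. Hence $\E[t\wedge t_\eps]\le C(1+\sqrt t)$ by \eqref{apriori}. So there is a $t_*$ with $\P(t_\eps>t_*)\le1/4$ for all $\eps$.

For $k\ge0$, consider the event that in a given run $M$ is at some time at least $2^{-k}$, later falls to $4^{-k-1}$, and later reaches $1$. By optional stopping, its probability is at most $2\eps\cdot2^k4^{-k-1}$. Divide by $2\eps$ and sum over $k$. With probability at least $1/2$, none of these events occurs in the successful run before $t_\eps$. In that case \eqref{apriori} gives
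\begin{equation}\label{low}
M_u\ge\tfrac1{16}\Big(\max_{[s_\eps,u]}M\Big)^2\ge\tfrac14(u-s_\eps),\qquad s_\eps\le u\le t_\eps .
\end{equation}

With probability at least $1/4$, therefore, both \eqref{low} and $t_\eps\le t_*$ hold for infinitely many $\eps=1/n$. Fix such a path, and pass to a subsequence with $s_\eps\to s$ and $t_\eps\to t$. Since $\Sigma_{t_\eps}\ge1$, \eqref{apriori} shows that $s<t$. By \eqref{apriori} and \eqref{low}, $X$ and $Y$ are bounded above and away from zero on compact subsets of $(s,t)$, uniformly along the subsequence. A further subsequence converges to a positive solution on $(s,t)$. By \eqref{apriori}, this solution tends to $(0,0)$ at $s$. So $(s,u]$ is free for every $u\in(s,t)$.

For $0<\delta\le u$, let $A(u,\delta)$ be the event that $(s,u]$ is free for some $s\in[u-\delta,u)$. It depends only on the increments of $W$ on $[u-\delta,u]$. By stationarity and scaling, its probability is a constant $p$. Considering rational $u$, we have just shown that $p>0$. The events decrease as $\delta\downarrow0$, so Blumenthal's law for the time-reversed Brownian motion gives $p=1$. Thus $\P(u\in Z)=0$ for all $u>0$, and Fubini's theorem concludes the proof. \qed

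\begin{prop}\label{P:uniq}
Let $\tau$ be a bounded stopping time, and let $(X',Y')$ be an adapted excursion system for $W=\sqrt6B$ on $[0,\tau]$ whose zero set is Lebesgue null. Then it coincides with the maximal system $(X,Y)$ on $[0,\tau]$, almost surely.
\end{prop}

\pf By \eqref{ident} and Lemma \ref{L:null}, we have $\E Q'_{t\wedge\tau}=40\,\E[t\wedge\tau]=\E Q_{t\wedge\tau}$ for every $t$. On the other hand, $X'\le X$ and $Y'\le Y$, and $Q$ is strictly increasing in each variable. So the two systems agree at $t\wedge\tau$ almost surely. Right continuity completes the proof. \qed

\subsection{A one-parameter family of invariant laws}

Let $L=L(B)$ be the process of Lemma \ref{L:lt} for the maximal system of $\sqrt6B$. For $c\in\RR$, let $\P^c$ be the law of the chain driven by
\begin{equation}\label{Wc}
W^c_t:=\sqrt6\,B_t+c\,L_t(B).
\end{equation}

\begin{thm}\label{T:ex}
The laws $\P^c$, $c\in\RR$, are invariant and pairwise distinct. Consequently, for every $N\ge0$ they give pairwise distinct local families driven by continuous semimartingales. Only the one with $c=0$ has the domain Markov property.
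\end{thm}

\pf By \eqref{ident}, $\E W^c_1=c\,\E M_1$, and $0<\E M_1<\infty$ since $\P(1\in Z)=0$. So the laws are distinct. In view of Theorems \ref{T:red} and \ref{T:markov}, it remains to prove invariance.

Let $U\ni0$ be a window and let $\varphi$ be real conformal near $\ol U$. After a translation we may assume that $\varphi(0)=0$. Write $W=W^c$, let $\tau=\tau_U$ be the exit time of its chain, and let $h_t$, $\tilde t$ and $\wt W$ be as in {\bf(T.1)}. The times $\tau$ and $\tilde\tau$ are bounded. Since $\<W\>_t=6t$, formula \eqref{ito} gives
\begin{equation}\label{img}
\wt W_{\tilde t}=\sqrt6\,\wt B_{\tilde t}+c\int_0^th_s'(W_s)\,dL_s,\qquad t\le\tau .
\end{equation}
Here $\wt B_{\tilde t}:=\int_0^th_s'(W_s)\,dB_s$ is a Brownian motion in the time-changed filtration. We extend it beyond $\tilde\tau$ by an independent Brownian motion.

\medskip\noindent
{\bf Step 1: the image system.} Let $(X,Y)$ be the maximal system of $\sqrt6B$. By \eqref{obs}, it is an excursion system for $W$. On an excursion starting at $a$, the points $O^-_t=W_t-X_t$ and $O^+_t=W_t+Y_t$ solve the Loewner equation for $W$ and tend to $W_a$ as $t\downarrow a$.

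Neither point can equal $g_t(y)$ with $y\in\RR\setminus\ol K_t$, because uniqueness for the Loewner equation would then force $g_a(y)=W_a$. So $O^\pm_t$ lie in the interval of {\bf(T.1)}, and we may define
\[
\wt X_{\tilde t}:=h_t(W_t)-h_t(O^-_t),\qquad\wt Y_{\tilde t}:=h_t(O^+_t)-h_t(W_t).
\]
Since $h_t$ maps solutions of one Loewner equation to solutions of the other, $(\wt X,\wt Y)$ is an adapted excursion system for $\wt W$ on $[0,\tilde\tau]$. Its zero set is the image of $Z$ under $t\mapsto\tilde t$, so it is Lebesgue null.

The integral in \eqref{img} is constant on each excursion. By \eqref{obs}, $(\wt X,\wt Y)$ is therefore also an excursion system for $\sqrt6\wt B$. By Proposition \ref{P:uniq}, it is the maximal one. In particular, its excursion counts $\wt n_\eps$ satisfy $\eps\wt n_\eps\to L(\wt B)$.

\medskip\noindent
{\bf Step 2: the image local time.} The ratios $\wt X/X$, $\wt Y/Y$ and $\wt\Sigma/\Sigma$ are difference quotients of $h_t$ at points within $\Sigma_t$ of $W_t$. Hence
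\[
\wt M_{\tilde t}=M_t\big(h_t'(W_t)+O(\Sigma_t)\big),\qquad t\le\tau,
\]
with a random constant that does not depend on $t$. Choose a sequence $\eps\downarrow0$ along which, almost surely and uniformly, $\eps\wt n_\eps\to L(\wt B)$ and $(\eps/\lambda)n_{\eps/\lambda}\to L(B)$ for every rational $\lambda>0$.

Let $\Delta\subset[0,\tau]$ be a closed interval on which $\lambda_1<h_t'(W_t)<\lambda_2$, with $\lambda_1,\lambda_2$ positive rationals. Let $\wt\Delta$ be its image under $t\mapsto\tilde t$. By \eqref{apriori}, $\Sigma$ exceeds any given positive level in only finitely many excursions before $\tau$. Thus $\lambda_1M\le\wt M\le\lambda_2M$ on all but finitely many excursions that meet $\Delta$. The increments of the counts therefore satisfy
\[
n_{\eps/\lambda_1}(\Delta)-O(1)\le\wt n_\eps(\wt\Delta)\le n_{\eps/\lambda_2}(\Delta)+O(1).
\]
Multiply by $\eps$ and let $\eps\downarrow0$. The increment of $L(\wt B)$ over $\wt\Delta$ then lies between $\lambda_1$ and $\lambda_2$ times the increment of $L(B)$ over $\Delta$. Since $h_t'(W_t)$ is continuous, we obtain
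\[
L_{\tilde t}(\wt B)=\int_0^th_s'(W_s)\,dL_s,\qquad t\le\tau .
\]

Substituting this in \eqref{img} gives $\wt W=\sqrt6\,\wt B+c\,L(\wt B)$ on $[0,\tilde\tau]$. The right side has law $\P^c$, and $\tilde\tau$ is the exit time of its chain from $\varphi(U)$. Hence $\varphi$ carries $\P^c$ to itself on $U$. \qed

\begin{remark}\rm
Theorem \ref{T:ex} is a statement about chains with continuous driving functions, which is the class considered in \cite{CF}. We do not prove that $\P^c$ is generated by a continuous curve when $c\ne0$. We also leave open the description of all invariant laws, and in particular whether each of them is driven by a semimartingale.
\end{remark}

\section{Appendix: Approximation of conformal maps}\label{S:6}

We use the following theorem of Bishop \cite{Bi}; see also \cite{FFW}. {\it Let $E$ be a compact subset of an open Riemann surface, and suppose that its complement has no relatively compact component. Then every function that is continuous on $E$ and holomorphic in the interior of $E$ is a uniform limit on $E$ of functions holomorphic on the surface.}

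\medskip\noindent
{\bf Proof of Lemma \ref{L:app}.} Write $D=D(\s)$ and $D'=D(\s')$. Let $z_j,z_j^r$ be the endpoints of $C_j$. Let $\wh D$ be the bordered Riemann surface obtained by adding to $D$ the circle $\RR\cup\{\infty\}$ and the two sides of each slit. Local parameters at $z_j$, $z_j^r$ and $\infty$ are given by $\sqrt{z-z_j}$, $\sqrt{z_j^r-z}$ and $1/z$. Let ${\cal R}$ be the Schottky double of $\wh D$, with involution $\iota$. Primes denote the corresponding objects for $D'$. Enlarging $U$ slightly, we may assume that its boundary is smooth.

\medskip\noindent
{\bf (i) A model map.} For small $\eps>0$, consider the following closed subsets of $\wh D$:
\begin{itemize}
\item $E_0:=\ol U\cap\ol\HH$, on which we put $f_0:=\varphi$;
\item for $1\le j\le N$, the set $E_j$ of points within distance $\eps$ of $C_j$, on which $f_0$ is the affine map with positive derivative that takes $C_j$ onto $C_j'$;
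\item $E_{N+1}:=\{z\in\ol\HH:|z|\ge1/\eps\}\cup\{\infty\}$, on which $f_0:=\id$.
\end{itemize}
These sets are disjoint, and so are their images. Join $E_j$ to $E_{j+1}$, for $0\le j\le N$, by disjoint smooth arcs $\gamma_j\subset D$ that meet these sets only at their ends, transversally. Join the images in the same way by arcs $\gamma_j'\subset D'$ that agree near their ends with $f_0(\gamma_j)$. This is possible because the complement of the pieces already drawn is connected before each arc is added. Extend $f_0$ to a smooth diffeomorphism of $\gamma_j$ onto $\gamma_j'$.

Let $E$ be the union of all the $E_j$ and $\gamma_j$, and put $E^*:=E\cup\iota E$. Then $f_0$ is injective on $E$. Its derivative $k_0:=df_0/dz$ is continuous and nowhere zero on $E$, and it is real on $E\cap\partial\wh D$. So $k_0$ extends to an element of the real Banach space ${\cal A}$ of functions $k$ that are continuous on $E^*$, holomorphic in its interior, and satisfy $k\circ\iota=\ol k$.

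\medskip\noindent
{\bf (ii) Approximation with interpolation.} Remove from ${\cal R}$ one point in each of the finitely many components of ${\cal R}\setminus E^*$, and apply Bishop's theorem. After symmetrizing, we see that the elements of ${\cal A}$ that are holomorphic near $E^*$ form a dense subspace.

For $k\in{\cal A}$, put $f(z):=\varphi(\xi)+\int_\xi^zk\,dz$, integrating along paths in $E$. Impose the following conditions:
\begin{itemize}
\item $k=1+O(z^{-2})$ at $\infty$, and $k\,dz$ has zero period around each slit;
\item $f(z)-z\to0$ at $\infty$, and $f=f_0$ at all endpoints $z_j,z_j^r$.
\end{itemize}
They define a closed affine subspace of ${\cal A}$ of finite codimension that contains $k_0$. A dense linear subspace meets such a subspace in a dense subset. So there are functions $k_n\to k_0$ in ${\cal A}$, holomorphic near $E^*$, that satisfy all the conditions. Their primitives $f_n$ are single valued near $E$ in $\wh D$, and $f_n-f_0\to0$ uniformly on $E$.

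\medskip\noindent
{\bf (iii) Univalence.} The function $f_n$ is real on both real segments of $E$. For large $n$ we have $k_n>0$ on both sides of $C_j$. So $f_n$ maps these sides homeomorphically onto the corresponding sides of $C_j'$. In the local parameters above, $f_n$ is holomorphic near $E\cap\partial\wh D$ and maps boundary to boundary. For instance, with $u=\sqrt{z-z_j}$,
\[
\sqrt{f_n(z)-f_n(z_j)}=u\sqrt{k_n(z_j)+O(u)}.
\]
Consequently, for large $n$, reflection extends $f_n$ to a holomorphic map from a neighborhood of $E^*$ into ${\cal R}'$. This map commutes with the involutions and has nonzero derivative on $E^*$. Also $f_n\to f_0$ uniformly on $E^*$, where $f_0$ is extended in the same way.

We claim that $f_n$ is injective on $E^*$ for large $n$. Otherwise, along a subsequence, $f_n(p_n)=f_n(q_n)$ with $p_n\ne q_n$. Since $f_0$ is injective, we may assume that $p_n$ and $q_n$ have a common limit $p$, and by symmetry that $p\in E$. If $p$ is interior to $E^*$, this contradicts Hurwitz's theorem. If not, then $z$ is a local parameter at $p$, and $p_n,q_n$ can be joined in $E^*$ by a path of length $O(|p_n-q_n|)$. Integrating $k_n$ along this path gives
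\[
f_n(p_n)-f_n(q_n)=(k_0(p)+o(1))(p_n-q_n)\ne0,
\]
again a contradiction. Being injective on the compact set $E^*$ and locally injective at each of its points, $f_n$ is injective on a neighborhood of $E^*$.

\medskip\noindent
{\bf (iv) The hulls.} Inside that neighborhood, take a thin open neighborhood $V_n$ of $E$ in $\wh D$ such that $(V_n\cap D)\cup\bigcup_jC_j$ is simply connected. This is possible because the pieces of $E$ are joined in a tree. Then $A_n:=D\setminus V_n$ is a hull, and $\ol A_n\cap\ol U=\emptyset$.

Since $f_n$ is injective and commutes with the involutions, it maps no point of $V_n\cap D$ to $\partial\wh D'$. By connectedness, it maps $V_n\cap D$ into $D'$. The image is $(N+1)$-connected, contains all points of $\HH$ near $\infty$, and has $C_1',\dots,C_N'$ among its complementary components. Hence $A_n':=D'\setminus f_n(V_n\cap D)$ is a hull. The restrictions $\varphi_n$ of $f_n$ to $D\setminus A_n$ have all the required properties. \qed

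\end{document}
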